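\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\TV}{\mathrm{d}_{\mathrm{TV}}}
\newcommand{\tm}{t_{\mathrm{mix}}}
\newcommand{\ts}{t_{\mathrm{single}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diff}{\,\mathrm{d}}

\title{A sharp threshold for cutoff in generalised Bernoulli--Laplace urn models}
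\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the generalised Bernoulli--Laplace model, $d$ urns hold $N$ coloured balls each, and a step permutes one random ball from every urn according to a law $\mu$ on $S_d$. Goenka, Hermon and Schmid proved cutoff for a fixed number of urns and colours, under a lower bound on the Cheeger constant of a single ball. We determine the range in which irreducibility alone suffices. If $d=o(\log N)$, then every irreducible sequence has cutoff, for any number of colours, and its distance to stationarity is given by an explicit Gaussian formula. For every $c>0$, cutoff can fail with $d=\lfloor c\log N\rfloor$ urns. For reversible chains we show that cutoff can also fail, and that the threshold is polynomial in $N$. The main tool is a Gaussian approximation of the total variation distance which is uniform in $\mu$, in time and in the starting state.
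\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Two urns hold equally many balls, and at every step a random ball of the first is traded for a random ball of the second. This is the \emph{Bernoulli--Laplace model}, and the analysis of Diaconis and Shahshahani~\cite{DS} made it one of the basic examples of the cutoff phenomenon. Goenka, Hermon and Schmid~\cite{GHS} extended the model to several urns and colours, with an arbitrary rule for redistributing the drawn balls, and proved cutoff under quantitative assumptions on the rule. In this paper we remove those assumptions, and we find exactly how fast the number of urns may grow before cutoff is no longer guaranteed.

\subsection{The model and the main result}

Let $d,m,N\ge2$ be integers such that $m$ divides $dN$, and put $n=N/m$. There are $d$ urns with $N$ balls each, and $dn$ balls of each of $m$ colours. Let $\mu$ be a law on the symmetric group $S_d$. In one step we draw a uniform ball from every urn, independently sample $\sigma\sim\mu$, and put the ball drawn from urn $i$ into urn $\sigma(i)$. Steps occur at rate $N$, so that each ball is drawn at rate $1$. In \cite{GHS} they occur at rate $1$, and our times should be multiplied by $N=mn$ for comparison.

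We write $X_t(i,c)$ for the number of balls of colour $c$ in urn $i$ at time $t$, and $\Omega$ for the state space. The stationary law $\pi$ is obtained by dealing the balls uniformly at random. Integer values of $n$ give the generalised model of \cite{GHS}. We allow fractional $n$ in order to include their \emph{balanced} model ($m=d$) and \emph{labeled} model ($m=dN$). Set
\[
\Delta_x(t)=\TV\big(\P_x(X_t\in\cdot),\pi\big),\qquad \Delta(t)=\max_{x\in\Omega}\Delta_x(t),\qquad \tm(\varepsilon)=\inf\{t:\Delta(t)\le\varepsilon\}.
\]
We consider sequences of chains along which $N\to\infty$, while $d$, $m$ and $\mu$ may all vary. A sequence has \emph{cutoff} if $\tm(\varepsilon)/\tm(1-\varepsilon)\to1$ for every $\varepsilon\in(0,1)$.

A single ball jumps according to the doubly stochastic matrix $U(i,j)=\mu\{\sigma:\sigma(i)=j\}$. We call $\mu$ \emph{irreducible} if $U$ is, and we assume this throughout. Let $\gamma$ be the minimum of $1-\operatorname{Re}\lambda$ over the eigenvalues $\lambda\ne1$ of $U$, and let $\ts(\varepsilon)$ be the $\varepsilon$-mixing time of a single ball. With $\Pi$ the $d\times d$ matrix whose entries all equal $1/d$, define
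\[
P_t=\e^{t(U-I)},\qquad Q_t=P_t-\Pi,\qquad v(t)=\max_{x\in\Omega}\frac{|Q_t^Tx|}{\sqrt n},\qquad \Psi(a)=\P\big(|\cN(0,1)|\le a/2\big).
\]
Here $|\cdot|$ is the Frobenius norm, and $\|\cdot\|$ will denote the operator norm. The matrix $Q_t^Tx$ is the difference between $\E_xX_t$ and the stationary mean.

By \cite[Theorem~1.3]{GHS}, there is cutoff at time $\ts(n^{-1/2})$ if $d$ and $m$ are fixed and one of two conditions holds: the Cheeger constant of $U$ is bounded away from zero, or it is $\Omega(n^{\alpha-1})$ for some $\alpha>0$ and $\mu$ is \emph{symmetric}, that is, $\mu(\sigma)=\mu(\sigma^{-1})$ for all $\sigma$. Our main result is the following.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Suppose that $d=o(\log N)$, and let $m$ and the irreducible law $\mu$ be arbitrary. Then there is cutoff, and for every $\varepsilon\in(0,1)$,
\begin{equation}\label{eq:time}
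\tm(\varepsilon)\sim\ts(N^{-1/2})\sim\frac{\log N}{2\gamma}.
\end{equation}
Moreover,
\begin{equation}\label{eq:profile}
\sup_{t\ge0}\big|\Delta(t)-\Psi(v(t))\big|\longrightarrow0,
\end{equation}
and for $\varepsilon\in(0,1/2)$ there are $c_\varepsilon,C_\varepsilon>0$ such that, for large $N$,
\begin{equation}\label{eq:window}
\frac{c_\varepsilon}{d\gamma}\le\tm(\varepsilon)-\tm(1-\varepsilon)\le\frac{C_\varepsilon d}{\gamma}.
\end{equation}
\item For every $c>0$ there is $\varepsilon>0$ with the following property. For all large $N$ and $d=\lfloor c\log N\rfloor$, there is an irreducible law $\mu$ on $S_d$ such that, for every number $m$ of colours,
\[
\tm(\varepsilon)\ge(1+\varepsilon)\,\tm(1-\varepsilon)>0.
\]
\end{enumerate}
Consequently, all irreducible sequences with at most $d_N$ urns have cutoff if and only if $d_N=o(\log N)$.
\end{theorem}

For fixed $d$ and $m$, part (a) removes both the symmetry and the Cheeger hypotheses from \cite[Theorem~1.3]{GHS}. It also shows that the window has order exactly $1/\gamma$, which answers \cite[Question~1.8]{GHS}. In the balanced model $v(t)=\sqrt{dN}\,|Q_t|$, so \eqref{eq:profile} gives the profile asked for in \cite[Question~1.9]{GHS}, for every $\mu$.

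\subsection{The distance to stationarity}

Both parts of Theorem~\ref{thm:main} rest on an approximation that holds whether or not there is cutoff. Let $\cH$ be the Euclidean space of real $d\times m$ matrices with zero row and column sums. Let $\Sigma_t^x$ be the covariance of $X_t$ under $\P_x$, viewed as an operator on $\cH$. It is determined by the motion of two tagged balls.

\begin{theorem}\label{thm:two}
There is an absolute constant $C$ such that, for all $d,m,N$, all irreducible $\mu$, all $x\in\Omega$ and all $t\ge0$,
\[
\Big|\Delta_x(t)-\TV\big(\cN(Q_t^Tx,\Sigma_t^x),\,\cN(0,nI)\big)\Big|\le(dm)^CN^{-1/18},
\]
where the two Gaussian laws are on $\cH$.
\end{theorem}

Once a single ball is well mixed at time $t/2$, the covariance can be ignored, and the restriction on the number of colours disappears.

\begin{theorem}\label{thm:one}
There is an absolute constant $\kappa>0$ such that $\Delta(t)=\Psi(v(t))+o(1)$ as $N\to\infty$, uniformly over $d\le N^\kappa$, all $m$, all irreducible $\mu$, and all $t$ with $\|Q_{t/2}\|\le N^{-1/18}$.
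\end{theorem}

\subsection{Reversible chains}

The urn chain is reversible when $\mu$ is symmetric. One might hope that cutoff then holds for any number of urns. This is false, although the threshold moves from logarithmic to polynomial.

\begin{theorem}\label{thm:rev}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $\mu$ is symmetric and $d\le N^\kappa$, then \eqref{eq:profile} holds and there is cutoff with window $O(1/\gamma)$.
\item There are absolute constants $C,\varepsilon>0$ such that, for all large $N$, some symmetric irreducible law on $S_d$ with $d\le N^C$ satisfies $\tm(\varepsilon)\ge(1+\varepsilon)\,\tm(1-\varepsilon)>0$ for every $m\ge2$ dividing $N$.
\end{enumerate}
\end{theorem}

\subsection{Related work}

For two urns, the limit profile was found by Olesker-Taylor and Schmid~\cite{OS}. When $\mu$ is uniform on transpositions, cutoff for the balanced model is due to Scarabotti~\cite{Sca}, and Shen~\cite{Shen} obtained the profile, also for a growing number of urns. Both of these works use representation theory.

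Apart from \cite{GHS}, the closest work is that of Goenka and Prodromidis~\cite{GP}, who study the balanced model with $d$ and $\mu$ fixed. They prove a Gaussian profile when the slowest eigenvalues of $U$ are semisimple and a non-oscillation condition holds, and they show that oscillations can prevent a limit profile from existing. They also locate the mixing time up to $O(1)$ for every fixed $\mu$. Their profile is a special case of \eqref{eq:profile}, which covers nontrivial Jordan blocks as well as varying $d$, $m$ and $\mu$.

Hermon, Kozma and Salez~\cite{HKS} proved cutoff for symmetric exclusion processes under a heat kernel condition. In contrast, the example behind Theorem~\ref{thm:rev}(b) is an exclusion-type dynamics in which one additional move destroys cutoff. Lacoin~\cite{Lac} showed that many independent copies of a chain need not have cutoff. The difficulty in Theorem~\ref{thm:main}(b) is that the single ball chain has to be doubly stochastic and to have very few states. For the discrepancy between eigenvalues and expansion of nonreversible doubly stochastic matrices, see Mehta and Schulman~\cite{MS}.

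\subsection{Proof strategy}

We start from the Doob martingale of $X_t$, which also appears in \cite[Lemma~4.7]{GHS}. Its quadratic variation is controlled by the energy dissipated by $P_t$, and this has total at most $d$ whatever the rates. We obtain a central limit theorem with no dependence on $\mu$. To pass to total variation, we show that the law of $X_t$ changes little under a lattice shift. This way of strengthening a central limit theorem is well established; see R\"ollin and Ross~\cite{RR} and Barbour, Luczak and Xia~\cite{BLX}. Here the smoothness comes from exchanging the futures of two balls that share an urn.

Cutoff then becomes a question about how fast $Q_t$ passes through the level $N^{-1/2}$. A contraction semigroup in dimension $d$ halves its norm within time $O(d/\gamma)$, which gives Theorem~\ref{thm:main}(a). For part (b) we build a doubly stochastic chain for which $v(t)$ stays of order one for a time of order $d/\gamma$.

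\subsection{Open problems}

We have not optimised the exponents, and Theorem~\ref{thm:rev} locates the reversible threshold only between two powers of $N$.

\begin{question}
Let $m=2$. What is the supremum of the exponents $\alpha$ for which every symmetric irreducible sequence with $d\le N^\alpha$ has cutoff?
\end{question}

\subsection{Outline of the paper}

Section~\ref{sec:prelim} collects preliminaries. Sections~\ref{sec:fluct} and~\ref{sec:local} establish the Gaussian approximation. The two counterexamples are constructed in Sections~\ref{sec:plateau} and~\ref{sec:revex}. The remaining proofs are assembled in Section~\ref{sec:conclusion}.

\subsection{Notation}

We write $a\preceq b$ if $a\le(dm)^Cb$ for an absolute constant $C$, which may change from line to line. Since $dm\ge4$, this absorbs absolute constants. The Euclidean norm of a vector is $|\cdot|$, the entrywise $\ell^1$ norm is $\|\cdot\|_1$, and the trace norm is $\|\cdot\|_*$. Standard basis vectors are $e_i$, and $\bar x$ is the $d\times m$ matrix with all entries $n$. For random variables, $\TV$ refers to their laws.

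\section{Preliminaries}\label{sec:prelim}

We take two facts from \cite{GHS}. First, if $N\ge2$ and $\mu$ is irreducible, then the labeled chain is irreducible \cite[Lemma~3.1]{GHS}. Second, the labeled and balanced chains have the same $\Delta(t)$ \cite[Lemma~1.6]{GHS}. Every $m$-colour chain is a projection of the labeled chain. It therefore converges to $\pi$, and its distance $\Delta(t)$ is at most that of the balanced chain.

We also use two standard bounds for Gaussian laws, the second of which follows from Pinsker's inequality:
\begin{equation}\label{eq:gauss}
\begin{gathered}
\TV\big(\cN(a,\Sigma),\cN(0,\Sigma)\big)=\Psi\big(|\Sigma^{-1/2}a|\big)\le|\Sigma^{-1/2}a|,\\
\TV\big(\cN(0,\Sigma),\cN(0,I)\big)\le2|\Sigma-I|.
\end{gathered}
\end{equation}

Put $A=U-I$. Double stochasticity gives $Q_{s+t}=Q_sQ_t$, $\|Q_t\|\le\|P_t\|\le1$, and
\begin{equation}\label{eq:energy}
-\frac{\mathrm d}{\mathrm dt}|P_tg|^2=\sum_{i,j}U(i,j)\big(P_tg(i)-P_tg(j)\big)^2\qquad(g\in\R^d).
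\end{equation}
The bounds in the next lemma do not depend on the sizes of the entries of $U$. The argument for (b) goes back to Henrici~\cite{Hen}.

\begin{lemma}\label{lem:semigroup}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For all $t>0$, we have $\|AP_t\|\le d/(2t)$.
\item Let $(\e^{tA'})_{t\ge0}$ be a contraction semigroup on a Euclidean space of dimension less than $d$. If all eigenvalues of $A'$ have real part at most $-\gamma'<0$, then $\|\e^{tA'}\|\le(6/\theta)^d\e^{-(1-\theta)\gamma't}$ for $\theta\in(0,1)$. In particular,
\begin{equation}\label{eq:decay}
\e^{-\gamma t}\le\|Q_t\|\le(6/\theta)^d\,\e^{-(1-\theta)\gamma t}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The matrix $-A$ is an average of matrices $I-R$, with $R$ a permutation matrix. Each $I-R$ is normal, and its eigenvalues are $1-\omega$ for roots of unity $\omega$ of order at most $d$. These lie in the sector $|\arg z|\le\pi/2-\pi/d$, which therefore contains the numerical range of $-A$. Hence $\|\e^{zA}\|\le1$ whenever $|\arg z|\le\pi/d$. Now apply Cauchy's estimate on the disc with centre $t$ and radius $t\sin(\pi/d)\ge2t/d$.

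(b) In a complex Schur basis, $\e^{A'/\gamma'}=T_0+T_1$, where $T_0$ is diagonal with $\|T_0\|\le\e^{-1}$, and $T_1$ is strictly upper triangular with $\|T_1\|\le2$. A product of these matrices vanishes if it contains $T_1$ at least $d-1$ times. With $k=\lfloor\gamma't\rfloor$, we get
\[
\|\e^{tA'}\|\le\|(T_0+T_1)^k\|\le\e^{-k}\sum_{j\le d-2}\binom kj(2\e)^j\le(2\e/\theta)^{d-2}\,\e^{-k}(1+\theta)^k,
\]
which gives the claim. For \eqref{eq:decay}, apply this to $A$ on $\one^\perp$, and note that $Q_t$ has spectral radius $\e^{-\gamma t}$.
\end{proof}

We next compare $v(t)$ with norms of $Q_t$, uniformly in the number of colours.

\begin{lemma}\label{lem:v}
We have $v(t+s)\le\|Q_s\|\,v(t)$. For every $h\in[-1,1]^d$ with $h\perp\one$,
\begin{equation}\label{eq:v}
\tfrac13\sqrt N\,|Q_t^Th|\le v(t)\le\sqrt{dN}\,|Q_t|,
\end{equation}
with equality on the right when $m=d$. In particular, $\frac13\sqrt N\|Q_t\|\le v(t)\le d\sqrt N\|Q_t\|$.
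\end{lemma}

\begin{proof}
The first claim is the semigroup property. A state $x$ is nonnegative with row sums $N$ and column sums $dn$, so $\|x\|^2\le dnN$. This gives the upper bound, which is attained at $x=NI$ when $m=d$.

Let $k=\lfloor m/2\rfloor$, so that $kn\in[N/3,N/2]$. The polytope $\{y\in[0,N]^d:\sum_iy_i=kdn\}$ contains $kn\one+Nh/3$, and its vertices have integer coordinates. By convexity, some vertex $y$ satisfies $|Q_t^Ty|\ge N|Q_t^Th|/3$. This $y$ is the sum of the first $k$ columns of some state $x$, and so $|Q_t^Ty|^2\le k|Q_t^Tx|^2\le Nv(t)^2$. For the last claim, take $h$ to be a leading unit singular vector.
\end{proof}

\section{Fluctuations of the urn chain}\label{sec:fluct}

Fix $x\in\Omega$ and $t\ge0$. The drift of the chain at a state $y$ is $A^Ty$. Hence $\E_xX_t=P_t^Tx=\bar x+Q_t^Tx$, and
\[
M_s=N^{-1/2}\big(P_{t-s}^TX_s-P_t^Tx\big),\qquad 0\le s\le t,
\]
is an $\cH$-valued martingale with $M_0=0$. Suppose that a step at time $t-r$ uses the permutation $\sigma$ and draws colour $c_i$ from urn $i$. Then $M$ jumps by $N^{-1/2}J_r$, where
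\[
J_r=\sum_{i}\big(P_r(\sigma(i),\cdot)-P_r(i,\cdot)\big)\otimes e_{c_i}.
\]
Whatever the colours, Cauchy--Schwarz gives
\begin{equation}\label{eq:jump}
|J_r|^2\le d\,w_r(\sigma),\qquad\text{where}\quad w_r(\sigma)=\sum_i|P_r(\sigma(i),\cdot)-P_r(i,\cdot)|^2\le2d.
\end{equation}
Let $\bar w_r$ be the $\mu$-average of $w_r$. Summing \eqref{eq:energy} over $g=e_1,\dots,e_d$ yields
\begin{equation}\label{eq:budget}
\int_s^\infty\bar w_r\diff r=|Q_s|^2\le d.
\end{equation}

\begin{lemma}\label{lem:var}
We have $\E_x|X_t-P_t^Tx|^2\le d^2N$. Moreover, for every $g\in\R^d$,
\[
\Var_x\langle g,X_t(\cdot,1)\rangle\le dN\big(|g|^2-|P_tg|^2\big).
\]
\end{lemma}

\begin{proof}
Steps occur at rate $N$, so $\E_x|M_t|^2=\int_0^t\E_x|J_r|^2\diff r\le d^2$ by \eqref{eq:jump} and \eqref{eq:budget}. The second bound follows in the same way from \eqref{eq:energy} and the inequality $\langle g,J_r(\cdot,1)\rangle^2\le d\sum_i(P_rg(\sigma(i))-P_rg(i))^2$.
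\end{proof}

Let $\Gamma_r(y)$ be the expectation of the operator $J_r\otimes J_r$ for a step taken from the state $y$. The colours drawn from two states $y,y'$ can be coupled, independently of $\sigma$, so that they all agree outside an event of probability at most $\|y-y'\|_1/(2N)$. Therefore
\begin{equation}\label{eq:Gamma}
\|\Gamma_r(y)\|_*\le d\bar w_r,\qquad\|\Gamma_r(y)-\Gamma_r(y')\|_*\le d\bar w_r\,\frac{\|y-y'\|_1}N.
\end{equation}

\begin{lemma}\label{lem:cov}
We have $|n^{-1}\Sigma_t^x-I|\preceq\|Q_{t/2}\|+N^{-1/2}$.
\end{lemma}

\begin{proof}
The martingale gives $N^{-1}\Sigma_t^x=\int_0^t\E_x\Gamma_r(X_{t-r})\diff r$. We compare this with the same formula at a time $t'\ge t$. By \eqref{eq:budget} and \eqref{eq:Gamma}, the range $r>t/2$ contributes at most $d|Q_{t/2}|^2\le d^2\|Q_{t/2}\|$ to either integral, in trace norm. For $s\ge t/2$, Lemma~\ref{lem:var} gives
\[
\E_x\|X_s-\bar x\|_1\preceq N\|Q_{t/2}\|+\sqrt N.
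\]
Using this in \eqref{eq:Gamma} for the range $r\le t/2$, we obtain $N^{-1}\|\Sigma_t^x-\Sigma_{t'}^x\|_*\preceq\|Q_{t/2}\|+N^{-1/2}$. Now let $t'\to\infty$. Under the hypergeometric law $\pi$, the covariance of the entries $(i,c)$ and $(i',c')$ is
\[
n\,\frac{dN}{dN-1}\Big(\delta_{ii'}-\frac1d\Big)\Big(\delta_{cc'}-\frac1m\Big).
\]
So $\Sigma_{t'}^x\to n\frac{dN}{dN-1}I$ on $\cH$, and the claim follows.
\end{proof}

The next lemma is proved by Lindeberg's interpolation. Let $G\sim\cN(0,\Sigma_t^x/N)$.

\begin{lemma}\label{lem:clt}
Let $f:\cH\to\R$ be smooth and bounded, with second and third derivatives bounded in operator norm by $b$. Then $|\E_xf(M_t)-\E f(G)|\preceq bN^{-1/2}$.
\end{lemma}

\begin{proof}
Put $\bar\Gamma_s=\E_x\Gamma_{t-s}(X_s)$, and let $f_s$ be the convolution of $f$ with $\cN(0,\int_s^t\bar\Gamma_u\diff u)$. Then $f_t=f$, $f_0(0)=\E f(G)$ and $\partial_sf_s=-\frac12\operatorname{tr}(\bar\Gamma_s\nabla^2f_s)$. We apply Dynkin's formula to $f_s(M_s)$ and expand each jump to second order. The first order terms cancel because $M$ is a martingale, which leaves
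\[
\Big|\frac{\mathrm d}{\mathrm ds}\E_xf_s(M_s)\Big|\le\frac b2\,\E_x\|\Gamma_{t-s}(X_s)-\bar\Gamma_s\|_*+\frac b{6\sqrt N}\,\E_x|J_{t-s}|^3.
\]
Both terms are $\preceq b\,\bar w_{t-s}N^{-1/2}$. For the first, apply \eqref{eq:Gamma} to $X_s$ and an independent copy, and use Lemma~\ref{lem:var}. For the second, use \eqref{eq:jump}. We conclude by integrating over $s$ with \eqref{eq:budget}.
\end{proof}

\section{Gaussian approximation in total variation}\label{sec:local}

Let
\[
\phi=\min_{\emptyset\ne S\subsetneq[d]}\ \sum_{i\in S,\,j\notin S}U(i,j)>0,\qquad\eta=N^{-1/6}.
\]
We call the pair $(x,t)$ \emph{regular} if $t\phi\ge\eta$ and every entry of $P_t^Tx$ is at least $3n/4$. We shall see in Section~\ref{sec:conclusion} that the chain is far from stationarity at all other pairs.

\subsection{Smoothness under shifts}

\begin{lemma}\label{lem:shift}
Let $(x,t)$ be regular, and let $\zeta=(e_j-e_{j'})\otimes(e_c-e_{c'})$ with $j\ne j'$ and $c\ne c'$. Then, under $\P_x$,
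\[
\TV(X_t+\zeta,X_t)\preceq(\eta N)^{-1/2}.
\]
\end{lemma}

\begin{proof}
Put $r=t/(8d^2)$ and $s=t-r$. By Lemma~\ref{lem:semigroup}(a), $\|P_t-P_s\|\le1/(8d)$. Each column of $x$ has norm at most $dn$, so every entry of $\E_xX_s$ is at least $n/2$.

\emph{Step 1: reduction to linked urns.} Let $g\perp\one$. The values of $g$ span an interval of length at least $|g|/\sqrt d$, so two consecutive values differ by at least $|g|d^{-3/2}$. Cutting between them gives
\[
\sum_{i,j}U(i,j)(g(i)-g(j))^2\ge\phi d^{-3}|g|^2.
\]
By \eqref{eq:energy}, it follows that $|P_rg|^2\le\e^{-\phi r/d^3}|g|^2$. For $\emptyset\ne S\subsetneq[d]$, take $g=\one_S-(|S|/d)\one$, for which $|g|^2\ge1/2$. Then
\[
\sum_iP_r(i,S)P_r(i,S^{\mathsf c})=|\one_S|^2-|P_r\one_S|^2=|g|^2-|P_rg|^2\ge\frac\eta{32d^5}.
\]
Put $\eta'=\eta/(32d^8)$, and call $j$ and $j'$ \emph{linked} if $\min\{P_r(i,j),P_r(i,j')\}\ge\eta'$ for some urn $i$. The last display shows that every cut is crossed by a linked pair. So any two urns are joined by a chain of fewer than $d$ links. By the triangle inequality, we may assume that $j$ and $j'$ are linked through an urn $i$.

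\emph{Step 2: extracting fair coins.} The trajectories of the balls during $[s,t]$ do not depend on their colours. Their joint law is invariant under relabeling balls that share an urn at time $s$. We may therefore sample $X_s$ and the trajectories independently, and afterwards colour the $N$ trajectories starting in each urn uniformly at random, with the counts prescribed by $X_s$.

The numbers of trajectories with given initial and final urns are distributed as the balanced chain at time $r$, started from $NI$. Apply Lemma~\ref{lem:var} and Chebyshev's inequality to these numbers and to $X_s$. Outside an event of probability $\preceq(\eta^2N)^{-1}\le(\eta N)^{-1/2}$, at least $\eta'N/2$ trajectories go from $i$ to each of $j$ and $j'$, and $X_s(i,c),X_s(i,c')\ge n/4$. Condition on $X_s$ and on trajectories with these properties.

Choose $\ell=\lfloor\eta'n/16\rfloor$ disjoint pairs, each consisting of a trajectory from $i$ to $j$ and a trajectory from $i$ to $j'$. Reveal the colours of the pairs in turn. At least $n/8$ balls of each of the colours $c,c'$ remain at every stage. So each pair receives the colour set $\{c,c'\}$ with conditional probability at least $p=(8m)^{-2}$, and the number $K$ of such pairs stochastically dominates $\mathrm{Bin}(\ell,p)$.

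Now condition on the unordered colours of every pair and on the colours of all unpaired trajectories. The $K$ pairs coloured $\{c,c'\}$ are oriented by independent fair coins. Hence $X_t$ is distributed as a fixed matrix plus $\mathrm{Bin}(K,1/2)\,\zeta$. The distance between $\mathrm{Bin}(K,1/2)$ and its unit shift equals its largest atom, which is at most $(K+1)^{-1/2}$. Finally,
\[
\E(K+1)^{-1/2}\le\big(\E(K+1)^{-1}\big)^{1/2}\le\big((\ell+1)p\big)^{-1/2}\preceq(\eta N)^{-1/2}.\qedhere
\]
\end{proof}

\subsection{Comparison with a Gaussian law}

The matrices $\zeta_{j,c}=(e_j-e_d)\otimes(e_c-e_m)$, with $j<d$ and $c<m$, form a basis of the lattice of integer points in $\cH$. The coordinates of $z\in\cH$ in this basis are its entries $z(j,c)$. Let $W=\sum W_{j,c}\zeta_{j,c}$, where the $W_{j,c}$ are uniform on $[-1/2,1/2)$ and independent of each other and of everything else. A state $y$ can be recovered from $y+W$, so adding $W$ preserves total variation distances between laws on $\Omega$.

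\begin{proposition}\label{prop:local}
Let $(x,t)$ be regular, and let $X_\infty\sim\pi$. Then
\[
\TV\big(X_t+W,\cN(P_t^Tx,\Sigma_t^x)\big)\preceq N^{-1/18},\qquad\TV\big(X_\infty+W,\cN(\bar x,nI)\big)\preceq N^{-1/18},
\]
where the Gaussian laws are on $\bar x+\cH$.
\end{proposition}

\begin{proof}
We may assume that $N$ exceeds a large fixed power of $dm$, since otherwise the bounds are trivial. For $h\in[0,1]$, comparing the densities cell by cell gives
\[
\TV(X_t+W+h\zeta_{j,c},X_t+W)=h\,\TV(X_t+\zeta_{j,c},X_t).
\]
Put $Z=M_t+N^{-1/2}W$. By Lemma~\ref{lem:shift} and the triangle inequality, there is $B\preceq\eta^{-1/2}=N^{1/12}$ such that
\begin{equation}\label{eq:lip}
\TV(Z+z,Z)\le B|z|\qquad\text{for all }z\in\cH.
\end{equation}
This forces a lower bound on the covariance. For a unit vector $z$, \eqref{eq:lip} shows that $\langle z,Z\rangle$ lies in any given interval of length $1/(2B)$ with probability at most $1/2$. Hence its variance is at least $1/(32B^2)$. The contribution of $W$ to this variance is $\preceq1/N$, so all eigenvalues of $\Sigma_t^x/N$ are at least $1/(64B^2)$.

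Let $\xi$ be an independent standard Gaussian vector in $\cH$, and put $\delta=N^{-1/7}$. Then
\begin{align*}
\TV(Z,Z+\delta\xi)&\preceq B\delta,&\TV(Z+\delta\xi,M_t+\delta\xi)&\preceq\delta^{-1}N^{-1/2},\\
\TV(M_t+\delta\xi,G+\delta\xi)&\preceq\delta^{-3}N^{-1/2},&\TV(G+\delta\xi,G)&\preceq B\delta.
\end{align*}
The first bound is \eqref{eq:lip} averaged over $\xi$. The second is \eqref{eq:gauss}, applied conditionally on $M_t$ and $W$. The third is Lemma~\ref{lem:clt} for the functions $f(z)=\P(z+\delta\xi\in H)$, with $H$ a Borel set, whose second and third derivatives are $O(\delta^{-3})$. The fourth is \eqref{eq:gauss}, applied conditionally on $\xi$, together with the eigenvalue bound.

Since $B\delta\preceq N^{-5/84}$ and $\delta^{-3}N^{-1/2}=N^{-1/14}$, we obtain $\TV(Z,G)\preceq N^{-1/18}$, which is the first claim. The pair $(x,t)$ is regular for all large $t$. So the second claim follows on letting $t\to\infty$, by Lemma~\ref{lem:cov} and \eqref{eq:gauss}.
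\end{proof}

\section{A single ball chain with a plateau}\label{sec:plateau}

This section concerns only the matrix $U$. Its goal is the following.

\begin{proposition}\label{prop:plateau}
For every $c>0$ there is $\beta>0$ with the following property. For all large $N$ and $d=\lfloor c\log N\rfloor$, there are an irreducible law $\mu$ on $S_d$ and times $t_1>0$ and $t_2\ge(1+\beta)t_1$ such that, for every $m$,
\[
\|Q_{t_1/2}\|\le N^{-1/18},\qquad v(t_1)\le2,\qquad v(t_2)\ge\beta.
\]
\end{proposition}

We use three directed paths in series. The middle path is slow. Small signed weights turn its response into $\e^{-s}$ times a Taylor polynomial of the exponential, which is almost constant over a long interval. This needs heavy cancellation, so the response is much smaller than the mass left on the middle path. The two outer paths are long and fast. Together they delay the response until everything else has become negligible.

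Let $a\ge\max\{30,400/c\}$ be a fixed integer, take $N$ large, and set
\[
K=\lfloor a^{-3}\log N\rfloor,\quad\ell=aK,\quad r=64a,\quad L=r\ell,\quad\delta=d^{-2},\quad\rho=8r/d,\quad\Theta=a^{4K}.
\]
Let $S\subset[d]$ consist of distinct urns $u_1,\dots,u_L$, $z_0,\dots,z_K$ and $w_1,\dots,w_L$. Then $|S|\le3L\le d/2$. Put $R=[d]\setminus S$. Given weights $b_0,\dots,b_K\in[-1,1]$, let $B$ be the matrix indexed by $S$ whose only possibly nonzero entries are
\begin{align*}
B(u_k,u_k)&=-r,&B(u_k,u_{k-1})&=r\quad(k>1),&B(u_1,z_0)&=\delta r,\\
B(z_j,z_j)&=-1,&B(z_j,z_{j+1})&=1\quad(j<K),&B(z_j,w_1)&=\delta rb_j,\\
B(w_k,w_k)&=-r,&B(w_k,w_{k+1})&=r\quad(k<L).
\end{align*}

\subsection{A doubly stochastic completion}

We complete $B$ by jumps whose rates depend only on the target, like the resets of the winning streak chain \cite{LP}. Such jumps can balance the columns, while they only multiply the differences between rows of the semigroup by a scalar.

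\begin{lemma}\label{lem:embed}
There is an irreducible law $\mu$ on $S_d$ such that, after a linear change of time,
\begin{align}
|Q_t|&\le\e^{-\rho t}\big(\sqrt2\,|\e^{tB}|+\sqrt d\,\e^{-rt}\big),\label{eq:embedup}\\
v(t)^2&\ge\frac N9\,\e^{-2\rho t}\sum_{l=1}^L\Big(\sum_{k=1}^L\e^{tB}(u_k,w_l)\Big)^2\qquad\text{for every }m.\label{eq:embedlow}
\end{align}
\end{lemma}

\begin{proof}
Let $\nu$ be the uniform probability row vector on $R$, and let $\Pi_R$ be the $R\times R$ matrix with all rows equal to $\nu$. With respect to the partition $[d]=S\cup R$, define
\[
\widehat B=\begin{pmatrix}B&-B\one\nu\\0&r(\Pi_R-I)\end{pmatrix},\qquad A_0=(I-\Pi)(\widehat B-\rho I).
\]
The rows of $\widehat B$ sum to zero, so both the rows and the columns of $A_0$ sum to zero. The off-diagonal entries of $\widehat B$ are at least $-\delta r$. Its column sums are nonpositive on $S$, and on $R$ they are at most
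\[
\frac{2r+1+(K+1)\delta r}{|R|}\le\frac{6r}d.
\]
For $i\ne j$ we therefore have
\[
A_0(i,j)=\widehat B(i,j)+\frac1d\Big(\rho-\sum_k\widehat B(k,j)\Big)\ge-\frac r{d^2}+\frac{2r}{d^2}>0.
\]
Thus $U=I+A_0/\Lambda$ is irreducible and doubly stochastic for large $\Lambda$. By Birkhoff's theorem, it comes from a law $\mu$ on $S_d$. Measuring time in units of $\Lambda$, we have $P_t=\e^{tA_0}$.

Since $A_0(I-\Pi)=A_0$, we have $A_0^k=(I-\Pi)(\widehat B-\rho I)^k$ for $k\ge1$. Hence $Q_t=\e^{-\rho t}(I-\Pi)\e^{t\widehat B}$. The rows of $\e^{t\widehat B}$ sum to one, and by symmetry those indexed by $S$ are constant on $R$. Moreover, $I-\Pi$ annihilates the matrix all of whose rows equal $(0,\nu)$. Subtracting that matrix from $\e^{t\widehat B}$ gives
\[
Q_t=\e^{-\rho t}(I-\Pi)\begin{pmatrix}\e^{tB}&-\e^{tB}\one\nu\\0&\e^{-rt}(I-\Pi_R)\end{pmatrix}.
\]
As $|S|\le|R|$, this implies \eqref{eq:embedup}. For \eqref{eq:embedlow}, apply \eqref{eq:v} with $h$ equal to $1$ on $u_1,\dots,u_L$, to $-1$ on $L$ urns of $R$, and to $0$ elsewhere, and keep only the coordinates $w_l$ of $Q_t^Th$.
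\end{proof}

\subsection{Choice of the weights}

\begin{proof}[Proof of Proposition~\ref{prop:plateau}]
The statement is unaffected by a linear change of time, so we use the time scale of Lemma~\ref{lem:embed}. Let $p_j(s)=\e^{-s}s^j/j!$ for $s\ge0$, and $p_j(s)=0$ for $s<0$. Let $T_k$ be a sum of $k$ independent exponential variables of rate $r$. We shall use the estimates
\begin{gather}
\sum_{j\le K}\frac{s^j}{j!}\le a^{3K}\e^{s/a^3}\le\Theta\qquad(0\le s\le\log N),\label{eq:Theta}\\
\E\,\e^{\theta T_k}=(1-\theta/r)^{-k}\le\exp\big(k\theta/r+k\theta^2/r^2\big)\qquad(0\le\theta\le2).\label{eq:mgf}
\end{gather}

\emph{Step 1: the entries of $\e^{tB}$.} The matrix $B$ is block triangular, with one block for each path. Duhamel's formula gives
\begin{gather*}
\e^{tB}(u_k,z_j)=\delta\,\E\,p_j(t-T_k),\qquad\e^{tB}(z_i,w_l)=\delta\sum_{j=i}^Kb_j\,\E\,p_{j-i}(t-T_l),\\
\e^{tB}(u_k,w_l)=\delta^2\sum_{j=0}^Kb_j\,\E\,p_j(t-T_{k+l}).
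\end{gather*}
The nonzero entries within the middle path have the form $p_j(t)$, and the entries within either outer path are at most $\P(T_L>t)$. So for $t\le\log N$, \eqref{eq:Theta} and \eqref{eq:mgf} give
\begin{equation}\label{eq:crude}
|\e^{tB}(i,j)|\le
\begin{cases}
\Theta\,\e^{-t+2\ell+K/32}&\text{if }(i,j)=(u_k,w_l)\text{ for some }k,l,\\
\Theta\,\e^{-t+\ell+K/64}&\text{otherwise.}
\end{cases}
\end{equation}

\emph{Step 2: the weights.} For a parameter $\tau$, put
\[
t_1=\tau+2\ell+K/8,\qquad t_2=\tau+2\ell+K/4,\qquad\lambda=\delta^2\Theta^{-1}\e^{-\tau}.
\]
We choose $\tau$ so that
\begin{equation}\label{eq:tune}
\sqrt N\,d^{3/2}\,\e^{-\rho t_1}\lambda=1.
\end{equation}
Since $\rho\log N$ is bounded, $\tau=\frac12\log N-4K\log a+o(\log N)$. Thus $\frac13\log N\le\tau<t_1<t_2\le\log N$, and $t_2/t_1\ge1+1/(16a^3)$. Set
\[
b_j=\Theta^{-1}\sum_{i=0}^{K-j}\frac{(-\tau)^i}{i!},\qquad F(y)=\e^{-y}\sum_{j=0}^K\frac{y^j}{j!}.
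\]
Then $|b_j|\le1$ by \eqref{eq:Theta}. By the binomial theorem, $\sum_jb_jp_j(s)=\Theta^{-1}\e^{-\tau}F(s-\tau)$ for $s\ge0$. Writing $Y=t-\tau-T_{k+l}$, we obtain
\[
\e^{tB}(u_k,w_l)=\lambda\,\E\big[F(Y);\,Y\ge-\tau\big].
\]
For $y\ge0$, $F(y)$ is the probability that a Poisson variable of mean $y$ is at most $K$, so $\max\{0,1-y/K\}\le F(y)\le1$. For $y<0$, we have $|F(y)|\le\e^{-2y}$. If $t\ge t_1$, then \eqref{eq:mgf} gives
\begin{equation}\label{eq:neg}
\E\,\e^{-2Y}\le\e^{-4\ell-K/4}\,\E\,\e^{2T_{2L}}\le\e^{-K/8}.
\end{equation}
Consequently,
\begin{equation}\label{eq:flat}
-\lambda\e^{-K/8}\le\e^{tB}(u_k,w_l)\le2\lambda\qquad\text{for all }k,l\text{ and all }t\ge t_1.
\end{equation}

\emph{Step 3: the upper bounds.} At time $t_1$, the entries in the second case of \eqref{eq:crude} are at most
\[
\Theta\,\e^{-\tau-\ell}=\lambda d^4(a^8\e^{-a})^K\le\lambda
\]
in absolute value, and the same bound holds for $\e^{-rt_1}$. With \eqref{eq:flat}, this gives $|\e^{t_1B}|\le d\lambda$. By \eqref{eq:embedup}, $|Q_{t_1}|\le2d\lambda\e^{-\rho t_1}$. Now \eqref{eq:v} and \eqref{eq:tune} give $v(t_1)\le2$.

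At time $t_1/2\ge\frac16\log N$, both bounds in \eqref{eq:crude} are at most $N^{-1/10}$, because $(4\log a+2a+1)/a^3\le1/15$. So \eqref{eq:embedup} gives $\|Q_{t_1/2}\|\le N^{-1/18}$.

\emph{Step 4: the lower bound.} Let $t=t_2$ and $k,l>L-K$. Then $\E Y\le K/4+2K/r\le3K/8$. By \eqref{eq:neg}, the quantities $\P(Y<0)$, $\E[|Y|;Y<0]$ and $\E[|F(Y)|;Y<0]$ are all at most $\e^{-K/8}$. Hence
\[
\e^{t_2B}(u_k,w_l)\ge\lambda\big(1-\tfrac38-3\e^{-K/8}\big)\ge\lambda/2.
\]
Using \eqref{eq:flat} for the other values of $k$, we get $\sum_k\e^{t_2B}(u_k,w_l)\ge\lambda K/3$ for each $l>L-K$. By \eqref{eq:embedlow} and \eqref{eq:tune},
\[
v(t_2)\ge\tfrac19\sqrt N\,\e^{-\rho t_2}\lambda K^{3/2}=\tfrac19(K/d)^{3/2}\,\e^{-rK/d}.
\]
Since $K/d\to1/(ca^3)$, this is bounded below by a positive constant depending only on $c$.
\end{proof}

\section{A reversible chain without cutoff}\label{sec:revex}

This section does not use the previous ones. The example has many trees, whose roots keep their initial colour for a while and then forget it quickly, and many traps, which forget at a slower, constant rate. One rare move passes a ball from every root to a trap. The mixing time depends on whether that move occurs at the right moment.

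\begin{proof}[Proof of Theorem~\ref{thm:rev}(b)]
Let $L=\lceil200\log N\rceil$ and $K=4^L$. A \emph{gadget} consists of a rooted $4$-ary tree of urns, with levels $0,\dots,L-1$, and one further urn, its \emph{trap}. Take $K$ gadgets, and let $V\in[4^L,16^L]$ be their total number of urns. Put $d=V^4\le N^C$, and call the remaining $d-V$ urns the \emph{reservoir}. We specify the rate at which each permutation is used. Normalising these rates defines $\mu$, and changes time only by a constant factor.
\begin{itemize}
\item Each tree edge is transposed at rate $2N$.
\item Each leaf is transposed with a uniform reservoir urn at rate $8N$, and each trap at rate $N$.
\item Each pair of reservoir urns is transposed at a large rate $\Lambda$.
\item The involution $\sigma_*$ exchanging every root with its trap is used at rate $1/L$.
\end{itemize}
This law is irreducible. It is symmetric because it is supported on involutions. Put
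\[
t_1=L\log2+L/80,\qquad t_2=L\log2+L/40<L.
\]
It suffices to show that, uniformly in $m\le N$,
\begin{equation}\label{eq:revgoal}
\Delta(t_1)\le1-\e^{-1}+o(1),\qquad\Delta(t_2)\ge(80\e)^{-1}-o(1).
\end{equation}

\emph{Step 1: removing the reservoir.} For fixed $N$, as $\Lambda\to\infty$ the reservoir reaches equilibrium between any two of the other moves. So the laws of $X_{t_1}$ and $X_{t_2}$ converge to those of a process whose reservoir is always uniformly arranged given its contents. We choose $\Lambda$ so that the errors are at most $1/N$, for all $m$ and all starting states. For the limiting process, the distance to $\pi$ equals the distance between the marginals on the gadgets.

A ball drawn from the reservoir has a colour whose conditional law is within $2V/d$ of uniform. With high probability, at most $V^2$ balls are drawn from it by time $L$. Under $\pi$, the gadgets hold a sample of $VN$ out of $dN$ balls, whose colours are within $V^2N/d$ of being independent and uniform. Up to an error $o(1)$, we may therefore study the gadgets alone, with every ball entering from the reservoir given a fresh uniform colour, and compare them with independent uniform colours. We call the balls initially in the gadgets \emph{old}.

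\emph{Step 2: the upper bound.} With probability at least $\e^{-1}$, the move $\sigma_*$ is not used by time $t_1$. Condition on this event. Give each urn $N$ slots, let exchanged balls take each other's slots, and let $Z$ be the set of slots holding old balls at time $t_1$. By tracing its history backwards, a slot in urn $i$ belongs to $Z$ with probability $q_{t_1}(i)$. Here $q_t(i)$ is the probability of survival up to time $t$ for a walk from $i$ that crosses each tree edge at rate $2$, and is killed at rate $8$ at leaves and at rate $1$ at traps.

On a tree, the generator $\mathcal L$ of this walk is symmetric, and the positive function $\psi=2^{-\text{level}}$ satisfies $-\mathcal L\psi\ge2\psi$. Hence all eigenvalues of $-\mathcal L$ are at least $2$, and
\[
\sum_iq_{t_1}(i)^2\le K\big(4^L\e^{-4t_1}+\e^{-2t_1}\big)\le2N^{-5}.
\]

We now use the second moment bound of Miller and Peres~\cite{MP} together with negative dependence, as Salez~\cite{Sal} does for exclusion with reservoirs. For a symmetric exclusion process with a deterministic initial state, Liggett's inequality \cite[Proposition~VIII.1.7]{Lig} states that the occupied set $Z$ satisfies $\P(H\subseteq Z)\le\prod_{y\in H}\P(y\in Z)$ for all $H$. It applies to the old balls, because removal at a slot is the limit, as $k\to\infty$, of exchange with one of $k$ initially empty extra slots.

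Given $Z$ and the colours on $Z$, all other colours are independent and uniform. So, with $Z'$ an independent copy of $Z$, the chi-square distance of the colouring from the uniform one satisfies
\[
1+\chi^2\le\E\,m^{|Z\cap Z'|}=\sum_H(m-1)^{|H|}\,\P(H\subseteq Z)^2\le\exp\Big(mN\sum_iq_{t_1}(i)^2\Big)=1+o(1).
\]
This holds for every starting state, and proves the first half of \eqref{eq:revgoal}.

\emph{Step 3: the lower bound.} Give all old balls colour $1$, which is possible since $d\ge mV$. With probability at least $(80\e)^{-1}$, the move $\sigma_*$ is used exactly once in $[0,t_2]$, at a time $s\in[L/20,L/16]$. Condition on this event and on $s$. The gadgets are then independent.

To be killed, a walk from a root needs $L$ downward steps, counting the killing, and these occur at rate $8$. By Markov's inequality, $q_s(\text{root})\ge1/2$. So at time $s$ each trap receives an old ball with probability at least $1/2$, and it keeps this ball until $t_2$ with probability $\e^{-(t_2-s)}$. The number of balls of colour $1$ in all the traps at time $t_2$ therefore has mean at least
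\[
Kn+\tfrac14K\e^{-(t_2-s)}\ge Kn+\tfrac14N^5\sqrt K,
\]
and variance at most $KN^2$. Under independent uniform colours, it has mean $Kn$ and variance at most $KN$. By Chebyshev's inequality, it exceeds $Kn+N^2\sqrt K$ with probability $1-o(1)$ in the first case and $o(1)$ in the second. This proves the second half of \eqref{eq:revgoal}.
\end{proof}

\section{Concluding arguments}\label{sec:conclusion}

\subsection{The Gaussian formulas}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Recall that $\Delta_x(t)=\TV(X_t+W,X_\infty+W)$. If $(x,t)$ is regular, the result follows from Proposition~\ref{prop:local}. Otherwise, we show that both distances in the statement are at least $1-(dm)^CN^{-1/18}$.

Suppose that some entry of $P_t^Tx$ is less than $3n/4$. By Lemma~\ref{lem:var}, that entry has variance at most $d^2N$ under each of the four laws involved. Testing whether it exceeds $7n/8$ shows that both distances are at least $1-(dm)^C/N$.

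Suppose instead that $t\phi<\eta$, and let $S$ attain the minimum defining $\phi$. Counting the jumps out of $S$ made by a stationary single ball gives $\langle\one_S,P_t\one_{S^{\mathsf c}}\rangle\le t\phi$. Hence
\[
|\one_S|^2-|P_t\one_S|^2\le2\langle\one_S,\one_S-P_t\one_S\rangle\le2\eta.
\]
Let $f(y)=\sum_{i\in S}y(i,1)$. By Lemma~\ref{lem:var}, $\Var_xf(X_t)\le2d\eta N$. Consider the slab
\[
H=\big\{y:|f(y)-f(P_t^Tx)|\le\eta^{1/3}\sqrt N\big\}.
\]
By Chebyshev's inequality, its complement has probability $\preceq\eta^{1/3}=N^{-1/18}$, both for $X_t+W$ and under $\cN(P_t^Tx,\Sigma_t^x)$. Under $\cN(\bar x,nI)$, the variable $f$ is Gaussian with variance $n|S|(1-|S|/d)(1-1/m)\ge n/4$, so $H$ has probability $\preceq N^{-1/18}$. The same is then true for $X_\infty+W$, by Proposition~\ref{prop:local}. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Theorem~\ref{thm:two}, Lemma~\ref{lem:cov} and \eqref{eq:gauss} give
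\[
\big|\Delta_x(t)-\Psi\big(|Q_t^Tx|/\sqrt n\big)\big|\preceq N^{-1/18}+\|Q_{t/2}\|.
\]
If $\kappa$ is small enough, this proves the theorem for $m\le N^{5\kappa}$, and in particular for the balanced chain.

Now let $m>N^{5\kappa}$, so that $d^4/m\to0$, and put $a=\sqrt{dN}\,|Q_t|$. Comparison with the balanced chain gives $\Delta(t)\le\Psi(a)+o(1)$. Let $x$ be the state obtained by filling the urns in order, one colour after another. Call a colour \emph{private} to urn $i$ if all its balls start there. The number $b_i$ of balls starting in urn $i$ whose colour is not private is at most $2dn=2dN/m$. The private colours alone give
\[
\frac{|Q_t^Tx|^2}n\ge d\sum_i(N-b_i)\,|Q_t(i,\cdot)|^2\ge(1-2d/m)\,a^2.
\]
With \eqref{eq:v}, this shows that $v(t)=(1-o(1))a$, and hence $\Psi(v(t))=\Psi(a)+o(1)$. It remains to prove that $\Delta_x(t)\ge\Psi(a)-o(1)$.

Let $s\ge t$, and let $Y_s(i,j)$ count the balls that start in urn $i$ and are in urn $j$ at time $s$. Then $Y^T$ is the balanced chain started from $NI$. Let $Y_s'(i,j)$ be $N/(N-b_i)$ times the number of these balls that have a private colour. Note that $Y_s'$ is a function of $X_s$. Given $Y_s$, the $b_i$ other balls form a uniform sample of the $N$ balls from urn $i$. So $Y_s'(i,j)$ has conditional mean $Y_s(i,j)$ and conditional variance at most $4b_i$, and
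\[
\E|Y_s'-Y_s|^2\le8d^3N/m=o(N/d).
\]
Consider the statistic
\[
\xi_s=\sqrt{d/N}\,\big\langle Y_s'-N\Pi,\,Q_t/|Q_t|\big\rangle.
\]
Replacing $Y_s'$ by $Y_s$ changes it by $o(1)$ in $L^2$. Lemmas~\ref{lem:cov} and~\ref{lem:clt} for the balanced chain then show that $\xi_s-\E\xi_s$ converges in law to $\cN(0,1)$, uniformly in $s\ge t$. Finally, $\E\xi_t=a$, while $\E\xi_s\to0$ as $s\to\infty$. Testing whether the statistic exceeds $a/2$ gives $\Delta_x(t)\ge\Psi(a)-o(1)$.
\end{proof}

\subsection{Cutoff and its failure}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Since $d=o(\log N)$ and $\theta$ in \eqref{eq:decay} is arbitrary, for every fixed $\alpha>0$ we have
\begin{equation}\label{eq:power}
\|Q_{\alpha\gamma^{-1}\log N}\|=N^{-\alpha+o(1)}.
\end{equation}
Let $t_0=(4\gamma)^{-1}\log N$. By \eqref{eq:power}, Theorem~\ref{thm:one} applies to all $t\ge t_0$. By Lemma~\ref{lem:v}, $v(t_0)\to\infty$. Both $\Delta$ and $v$ are nonincreasing, so $\Delta(t)$ and $\Psi(v(t))$ are $1-o(1)$ uniformly in $t\le t_0$. This proves \eqref{eq:profile}. As $\Delta$ is continuous, it follows that
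\begin{equation}\label{eq:level}
v(\tm(\varepsilon))\longrightarrow\Psi^{-1}(\varepsilon)\in(0,\infty).
\end{equation}
Lemma~\ref{lem:v} and \eqref{eq:power} now give $\tm(\varepsilon)\sim(2\gamma)^{-1}\log N$. The worst-case distance of a single ball at time $t$ is within a factor $2\sqrt d$ of $\|Q_t\|$, so \eqref{eq:power} gives the rest of \eqref{eq:time}.

Taking $\theta=1/2$ in \eqref{eq:decay} gives $\|Q_{6d/\gamma}\|\le1/2$. Hence $v(t+6d/\gamma)\le v(t)/2$ for all $t$. Together with \eqref{eq:level}, this proves the upper bound in \eqref{eq:window}.

For the lower bound, let $\mathcal V\subseteq\one^\perp$ be the real invariant subspace of $A^T$ belonging to the nonzero eigenvalues with real part at least $-2\gamma$. The symmetric part of $-A^T|_{\mathcal V}$ is positive semidefinite and has trace at most $2d\gamma$. Therefore $|P_s^Tg|\ge\e^{-2d\gamma s}|g|$ for $g\in\mathcal V$. On the quotient $\one^\perp/\mathcal V$, Lemma~\ref{lem:semigroup}(b) applies with $\gamma'=2\gamma$. So for $t\ge(3\gamma)^{-1}\log N$ and any state $x$, we can write $Q_t^Tx=y+y'$, where the columns of $y$ lie in $\mathcal V$ and
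\[
|y'|\le N^{-2/3+o(1)}|x|\le N^{-2/3+o(1)}\,d\sqrt{nN}=o(\sqrt n).
\]
It follows that $v(t+s)\ge\e^{-2d\gamma s}v(t)-o(1)$, uniformly in such $t$ and in $s\ge0$. Take $t=\tm(1-\varepsilon)$ and $t+s=\tm(\varepsilon)$. By \eqref{eq:level},
\[
2d\gamma s\ge\log\frac{\Psi^{-1}(1-\varepsilon)}{\Psi^{-1}(\varepsilon)}-o(1),
\]
which is the lower bound in \eqref{eq:window}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Take $\mu$, $\beta$, $t_1$ and $t_2$ from Proposition~\ref{prop:plateau}. Theorem~\ref{thm:one} applies at both times, and gives
\[
\Delta(t_1)\le\Psi(2)+o(1),\qquad\Delta(t_2)\ge\Psi(\beta)-o(1),
\]
uniformly in $m$. Fix $0<\varepsilon<\min\{\beta,\Psi(\beta),1-\Psi(2)\}$. For large $N$, we get
\[
\tm(\varepsilon)\ge t_2\ge(1+\varepsilon)t_1\ge(1+\varepsilon)\,\tm(1-\varepsilon).
\]
The last quantity is positive because $\Delta(0)\ge1-1/|\Omega|\to1$.

Finally, if $d_N$ is not $o(\log N)$, then $d_N\ge c\log N$ along a subsequence, for some $c>0$. Using the above laws along that subsequence rules out cutoff. With part (a), this proves the last assertion of the theorem.
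\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rev}(a)]
If $\mu$ is symmetric, then so is $U$, and $\|Q_t\|=\e^{-\gamma t}$. Thus \eqref{eq:power} holds for every $d$, and for $d\le N^\kappa$ we obtain \eqref{eq:profile} and \eqref{eq:level} exactly as above. By Lemma~\ref{lem:v}, $v(t+s)\le\e^{-\gamma s}v(t)$ and $v(t)\ge\frac13\sqrt N\e^{-\gamma t}$. So the window is $O(1/\gamma)$, while $\gamma\,\tm(\varepsilon)\to\infty$.
\end{proof}

\end{document}
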